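# Gradient flows within distributions in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre and Ghrist characterized the fixed point sets of nondegenerate gradient fields tangent to plane fields on three-manifolds, and found that most three-manifolds carry no such field. We treat every dimension $n\ge4$ and every rank $r\ge2$, allowing the distribution to vary in a prescribed homotopy class. The fixed point set satisfies a bundle-theoretic condition, and every submanifold satisfying this condition is realized after adding tori inside a ball. Consequently, every distribution whose corank is not two is homotopic to one carrying a nondegenerate gradient field. In corank two this fails in every even dimension. For oriented plane fields on oriented four-manifolds, the condition reduces to three numerical identities, one of which gives the genera of the fixed surfaces.

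**keywords:** Gradient flows, distributions, Morse–Bott functions, round handles.

## 1. Introduction

Let $M$ be a closed connected Riemannian $n$-manifold. A *distribution* $\eta$ on $M$ is a subbundle of $TM$. We write $r$ for its rank and $k=n-r\ge1$ for its corank. We say that $\eta$ *carries* the gradient field $X=-\nabla\Psi$ if $X$ is a section of $\eta$. The field is *nondegenerate* if this section is transverse to the zero section of $\eta$. Its fixed points then form a submanifold of dimension $k$.

For plane fields on three-manifolds, such flows are rare. Etnyre and Ghrist [EG] proved that $X$ is then a limit of nonsingular Morse–Smale fields, and that its fixed point link consists of the cores of an essential round handle decomposition. They also proved that every such link occurs. By Morgan's theorem [Mo], an irreducible $M$ must therefore be a graph manifold. Later work in dimension three, by Cardona [Ca] and by Geiges, Hedicke and Sağlam [GHS1, GHS2], treats the closely related Bott-integrable Euler and Reeb flows. In [GHS2], results of Yano [Ya] are used to determine which overtwisted contact structures are integrable.

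The paper [EG] ends with two questions about higher dimensions.

1. Is there a manifold of dimension greater than three and Euler characteristic zero on which no corank one distribution carries a nondegenerate gradient field?
2. In higher corank, what restricts the topology of the fixed point set? In particular, what are the genera of the fixed surfaces for a plane field on a four-manifold?

The closest results we know are Asimov's. For $n\ge4$ and $\chi(M)=0$, round handle decompositions exist [As1], and every nonsingular vector field is homotopic to a Morse–Smale field [As2]. The first result yields a function whose critical set consists of nondegenerate circles (see [Mi]). Neither supplies a line field *tangent to the level sets* of that function, which is what the first question requires. We know of no earlier answer to either question.

The paper is organized as follows. In §2 we show that the fixed point set, together with the splitting of its normal bundle given by the Hessian, satisfies a homotopy condition which we call *admissibility* (Definition 2.3). Sections 3 and 4 construct functions with critical tori. These give the converse, proved in §5.

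**Theorem:** *Let $n\ge4$ and $r\ge2$. If a distribution homotopic to $\eta$ carries a nondegenerate gradient field, then the fixed point set is admissible for $\eta$. Conversely, let $Z$ be admissible for $\eta$. Then some distribution homotopic to $\eta$ carries a nondegenerate gradient field whose fixed point set is the union of $Z$ and finitely many $k$-tori lying in a ball disjoint from $Z$.*

Admissible submanifolds always exist when $k\ne2$. This answers the first question in the negative, and in every homotopy class.

**Corollary:** *If $n\ge4$, $r\ge2$ and $k\neq2$, then every distribution of rank $r$ on $M$ is homotopic to one carrying a nondegenerate gradient field.*

None of the three numerical hypotheses can be dropped. In particular, corank two is obstructed in every even dimension $n\ge4$ (Proposition 5.6). For the case singled out in the second question, the answer is explicit.

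**Theorem:** *Let $\eta$ be an oriented plane field on an oriented four-manifold. A closed surface with components $Z_j$ of indices $i_j\in\{0,1,2\}$ is realized as above if and only if it can be oriented so that*
$$\mathrm{PD}\,e(\eta)=\sum_j(-1)^{i_j}[Z_j],\qquad \chi(Z_j)=\langle e(\eta^\perp),[Z_j]\rangle,\qquad Z_j\cdot Z_j=0\ \text{ whenever } i_j=1 .$$

Several ideas in the construction come from elsewhere. The disjoint flow boxes and toral plugs of §3 are modelled on Wilson's plugs [Wi]. Leaving holes and filling them by induction on circle factors follows the scheme of Thurston's construction of foliations [Th]. Concentrating the difficulty along arcs where a gradient opposes a given vector field is a device used by Meigniez [Me].

### 1.1 Conventions and standard facts

Everything is $C^\infty$. A function is *Morse–Bott* if its critical set is a union of submanifolds on whose normal bundles the Hessian is nondegenerate. We use the homotopy extension property for sections of fibre bundles without comment, along with the following facts.

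**(F1)** Maps from a compact connected oriented $k$-manifold to $S^k$, sending the boundary to a base point, are classified rel boundary by their degree (Hopf).

**(F2)** Let $\mathcal E$ be the space of linear surjections $\mathbb R^k\times\mathbb R^r\to\mathbb R^r$, with coordinates $(w,v)$ on the source. It is homotopy equivalent to a Stiefel manifold and is $(k-1)$-connected. The group $\pi_k(\mathcal E)$ is generated by the *standard sphere* of maps $(\xi,dv_2,\dots,dv_r)$, where $\xi$ is a unit covector in the span of $dw_1,\dots,dw_k,dv_1$ [St, §25]. For $k=1$ we have $\mathcal E\simeq SO(n)$.

**(F3)** The Grassmannian of oriented $k$-planes in $\mathbb R^m$ is simply connected when $m\ge3$ and $0<k<m$. For $(k,m)=(2,4)$ it is $S^2\times S^2$, whose fourth homotopy group is $\mathbb Z/2\oplus\mathbb Z/2$.

## 2. Fixed points

The results of this section hold in all dimensions. The first two extend arguments of [EG], where the existence of round handles in higher dimensions is also noted.

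**Proposition 2.1.** *The field $X=-\nabla\Psi$ is a nondegenerate section of $\eta$ if and only if $\eta^\perp\subset\ker d\Psi$ and $\Psi$ is Morse–Bott with all critical manifolds of dimension $k$. In that case the fixed point set $Z$ satisfies $TZ=\eta^\perp|_Z$.*

*Proof:* Tangency of $X$ to $\eta$ means $\eta^\perp\subset\ker d\Psi$. Given this, the Hessian $H$ at a critical point $p$ is a self-adjoint map with image in $\eta_p$. Transversality means that $H$ has rank $r$. If this holds along $Z$, then $Z$ is a $k$-manifold and $T_pZ=\ker H=\eta_p^\perp$, so $\Psi$ is Morse–Bott. Conversely, the Hessian along a nondegenerate critical $k$-manifold has rank $r$. $\square$

The normal bundle of $Z$ thus splits as $E^+\oplus E^-$, according to the signs of the eigenvalues of $H$.

**Corollary 2.2.** *If $X$ is a nondegenerate gradient field in $\eta$, then $M$ is built from handles $D(E^-)\times_{Z_j}D(E^+)$ whose cores are the components $Z_j$ of $Z$. If $k=1$, these are round handles, and $X$ is a limit of nonsingular Morse–Smale fields.*

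*Proof:* The first statement is the handle decomposition given by a Morse–Bott function. For $k=1$, choose a section $V$ of $\eta^\perp$ which is nonzero along $Z$, and put $X_\epsilon=X+\epsilon V$. This field is nonsingular, and $X_\epsilon\Psi=-|X|^2$. Hence its chain recurrent set consists of the closed orbits $Z_j$.

Expanding the same identity to second order shows that the Hessian form strictly decreases along the linearized flow on the normal bundle. So these orbits are hyperbolic. A small perturbation making their invariant manifolds transverse is Morse–Smale. $\square$

An *indexed submanifold* is a closed $k$-dimensional submanifold $Z\subset M$, possibly empty, with an orthogonal splitting $E^+\oplus E^-$ of its normal bundle. The *index* of a component is the rank of $E^-$. Let $\sigma$ be the involution of $TM|_Z$ which is $-1$ on $E^-$ and $+1$ on $TZ\oplus E^+$. Let $\pi:TM\to\eta$ be orthogonal projection.

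If a section $s$ of $\eta$ vanishes transversally along $Z$, its derivative is a bundle epimorphism $ds:TM|_Z\to\eta|_Z$ with kernel $TZ$.

**Definition 2.3.** An indexed submanifold $Z$ is *admissible* for $\eta$ if it is the zero set of a section $s$ of $\eta$, transverse to zero, such that $ds\circ\sigma$ is homotopic to $\pi|_Z$ through bundle epimorphisms $TM|_Z\to\eta|_Z$.

**Proposition 2.4.** *If a distribution homotopic to $\eta$ carries a nondegenerate gradient field, then its indexed fixed point set is admissible for $\eta$.*

*Proof:* A homotopy $\eta_\tau$ of $\eta$ is covered by isomorphisms $\phi_\tau:\eta_\tau\to\eta$. If $\pi_\tau$ is the projection to $\eta_\tau$, then $\phi_\tau\pi_\tau$ is a homotopy of epimorphisms. So admissibility depends only on the homotopy class, and we may assume that $\eta$ itself carries the field.

Take $s=\nabla\Psi$. Then $ds\circ\sigma=H\sigma$ vanishes on $\eta^\perp$ and is positive definite on $\eta$. The linear homotopy from it to $\pi$ consists of epimorphisms. $\square$

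## 3. Tubes and steps

In this section and the next, $W$ is an $n$-manifold without boundary and $m=n-1$. We are given a nowhere zero one-form $\lambda$ and a function $f_0$ on $W$, with $\lambda=df_0$ outside a compact set $K$. All alterations and homotopies will have compact support. We aim to make $\lambda$ exact outside regions which have a rotational symmetry.

Fix a vector field $Y$ with $\lambda(Y)=1$. A *box* is an embedded product of a closed $m$-disc and a closed interval, with coordinates $(x,t)$ in which $Y=\partial_t$.

**Lemma 3.1.** *There are finitely many disjoint boxes and a function $f$, equal to $f_0$ outside a compact set, such that $Yf>0$ outside a compact subset of the interiors of the boxes.*

*Proof:* Cover $K$ by finitely many sets $D_i\times[-1,1]$, each inside a flow box $D_i'\times[-2,2]$ with $D_i\subset\operatorname{int}D_i'$. We choose finitely many pairwise disjoint transverse discs $\delta\times\{t_\delta\}$, with $1<t_\delta<2$, so that the interiors of the discs $\delta$ belonging to the $i$th flow box cover $D_i$.

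This is done by induction on $i$. Each segment $\{x\}\times[1,2]$ meets the earlier discs in finitely many points. So $x$ has a disc neighborhood $\delta$ and an interval of heights at which $\delta$ misses them. Take finitely many such $\delta$, at distinct heights.

Thicken the discs to disjoint boxes $\delta\times[t_\delta,t_\delta+\epsilon]$, and put $u_\delta=a_\delta(x)b_\delta(t)$. Here $a_\delta\ge0$ is supported in $\operatorname{int}\delta$, and the $a_\delta$ of the $i$th flow box have positive sum on $D_i$. The function $b_\delta$ is supported in $(-2,t_\delta+\epsilon)$, with $b_\delta'>0$ on $[-1,1]$ and $b_\delta'\ge0$ for $t\le t_\delta+\epsilon/2$.

Outside a compact subset of the interiors of the boxes, all $Yu_\delta$ are nonnegative, and their sum has a positive lower bound at points of $K$. Take $f=f_0+C\sum u_\delta$ with $C$ large. $\square$

From now on we alter $f$ only in the interiors of the boxes, so the conclusion of the lemma persists. For a function $f$ of coordinates $(x,t)$, define the *bad set*
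$$B(f)=\{d_xf=0,\ \partial_tf\le0\}.$$
It is the set where $df$ is a nonpositive multiple of $dt$. It therefore contains all critical points, and it is unaffected by coordinate changes that preserve $t$.

**Lemma 3.2.** *Let $\beta:W\to[0,1]$ be supported in the interiors of the boxes and equal to $1$ on $B(f)$. Then*
$$\lambda_\beta=(1-\beta)\,df+\beta\,dt$$
*is homotopic to $\lambda$ through nowhere zero forms. Hence every distribution in $\ker\lambda$ is homotopic to one in $\ker\lambda_\beta$.*

*Proof:* The form $\lambda_\beta$ is nowhere zero by the definition of $B(f)$. The allowed functions $\beta$ form a convex set, so we may assume that $\beta=1$ wherever $Yf\le0$. Then $\lambda_\beta$ and $\lambda$ are both positive on $Y$, and the linear homotopy works. A distribution can be transported along the resulting family of kernels. $\square$

A *tube* for $f$ is a region $D^m_\rho\times[a,b]$, in coordinates with the same $t$, on which
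$$f=Q(x)+c(t),\qquad Q=\sum\pm x_i^2,\qquad c'>0\ \text{ near } a \text{ and } b.$$
Here $D^m_\rho$ is the disc of radius $\rho$.

**Lemma 3.3.** *After an alteration of $f$, the set $B(f)$ lies in the interiors of finitely many disjoint tubes inside the boxes.*

*Proof:* Work in one box. Choose a compact set $C$ in its interior with $\partial_tf>0$ off $\operatorname{int}C$. Choose a cutoff $\zeta\ge0$, supported in the interior of the box and equal to $1$ on an open set $U\supset C$.

Add $\zeta\langle v,x\rangle$ to $f$, for a small generic vector $v$. By Sard's theorem, $\Gamma=U\cap\{d_xf=0\}$ is then a transversally cut out curve, and still $\partial_tf>0$ off $\operatorname{int}C$. The points of $\Gamma$ where the Hessian in $x$ is degenerate are exactly the critical points of $t|_\Gamma$. By Sard's theorem again, the $t$-values of those lying in $C$ form a compact null set $\Theta$.

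There is therefore an arbitrarily $C^0$-small function $\kappa(t)$ with $\kappa'\ge0$ everywhere and $\kappa'>\max|\partial_tf|$ on $\Theta$. Add $\zeta\kappa$ to $f$. This leaves $\Gamma$ unchanged and keeps $\partial_tf>0$ off $\operatorname{int}C$.

Now $B(f)$ is a compact subset of the nondegenerate part of $\Gamma$, which is a union of open arcs parametrized by $t$. So $B(f)$ lies in the interiors of finitely many disjoint compact subarcs. The Morse lemma with parameter $t$ gives $f=Q(x)+c(t)$ near each subarc. Its endpoints are not bad, so $c'>0$ there. $\square$

The total descent of $c$ may be large compared with the width of the tube. We break it into many small copies of one model.

**Definition 3.4.** A *step* for $Q$ is a function $G$ on $\mathbb R^m\times[0,1]$ which equals $Q(x)+\gamma(t)$ outside a compact subset of $\mathbb R^m\times(0,1)$, where $\gamma'>0$ near $0$ and $1$, and $\gamma(1)<\gamma(0)$.

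**Lemma 3.5.** *Consider a tube with quadratic form $Q$, and a step $G$ for $Q$. Fix $R$ such that $G=Q+\gamma$ near $\{|x|\ge R\}$. For every sufficiently large $N$, we can alter $f$ in the interior of the tube so that its bad set there lies in the interiors of $N$ disjoint cells $D^m_{\epsilon R}\times[t_j,t_j+\tau]$, on which*
$$f=\epsilon^2\,G\big(x/\epsilon,\ (t-t_j)/\tau\big)+\text{const}.$$
*The numbers $\epsilon,\tau>0$ are the same for all $N$ cells.*

*Proof:* Write $c=c_+-\kappa$, where $c_+'>0$, $\kappa'\ge0$, $\kappa=0$ near $a$, and $\kappa=L>0$ near $b$. Choose $t_j$ with $\kappa(t_j)=(j-\frac12)L/N$, and set
$$c_*(t)=c_+(t)-\tfrac LN\,\#\{j:t_j\le t\}.$$
This function is within $L/N$ of $c$ and equals $c$ near the endpoints. It has positive derivative, apart from a downward jump of $L/N$ at each $t_j$.

Define $\epsilon$ by $\epsilon^2(\gamma(0)-\gamma(1))=2L/N$, and let $\tau$ be small. On $[t_j,t_j+\tau]$ insert $\epsilon^2\gamma((t-t_j)/\tau)+\text{const}$, starting $L/2N$ above the left limit of $c_*$ and ending $L/2N$ below its right limit. Join this piece to $c_*$ on both sides with positive derivative. We obtain a smooth $c_1$, equal to $c$ near the endpoints, with $|c_1-c|=O(1/N)$ and $c_1'>0$ outside the inserted intervals.

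Let $\zeta(x)$ be a cutoff in $D^m_\rho$ equal to $1$ on $D^m_{\rho/2}$, and replace $f$ by $Q+c+\zeta\,(c_1-c)$. For large $N$ we have $\epsilon R<\rho/2$, and $d_xf\ne0$ wherever $|x|\ge\rho/2$. The bad set is then $\{0\}\times\{c_1'\le0\}$. On each cell, $f$ is a rescaled copy of $Q+\gamma$, and we substitute the corresponding copy of $G$. $\square$

A *$T^l$-block* is a region $T^l\times\Delta$, with $\Delta$ a product of closed discs of total dimension $n-l$, on which both the function and the coordinate $t$ are independent of the torus factor.

**Lemma 3.6.** *Let $l=1$ or $2$. If $Q$ has at least $l+1$ squares of the same sign, then it has a step whose bad set lies in the interior of a $T^l$-block.*

*Proof:* If $G$ is such a step for $Q$, then $-G(x,1-t)$ is one for $-Q$. So we may assume $Q=|y|^2+Q_0(z)$ with $y\in\mathbb R^{l+1}$.

Let $A\cong T^l\times[-1,1]$ be a tubular neighborhood of an embedded $l$-torus through the origin of $\mathbb R^{l+1}$, contained in $\{|y|<\frac12\}$. Put $\hat A=A\times\{|z|\le2\}$. Choose $a$ so large that the form
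$$F=a|y|^2+\tfrac12|z|^2$$
satisfies $\{F\le\frac12\}\subset\operatorname{int}\hat A$. The forms $Q+\alpha F$, for $0\le\alpha\le1$, are diagonal with the same signs as $Q$.

Choose compactly supported functions $\zeta,\psi:\mathbb R^m\to[0,1]$ as follows. The function $\zeta$ is $1$ on $\hat A$ and is supported in $\{|y|<\frac12\}$. The function $\psi$ is $1$ on $\{F\le\frac12\}$, is supported in $\operatorname{int}\hat A$, and is independent of the torus factor. Set
$$g_0=Q,\quad g_1=Q+\zeta\,(\tfrac14-|y|^2),\quad g_2=g_1-\psi,\quad g_3=Q+F-\tfrac18,\quad g_4=Q-\tfrac18 .$$
Then $g_1\ge g_0$, and $g_3-g_2\ge F+\psi-\frac38>0$. On $\hat A$ we have $g_1=\frac14+Q_0(z)$, so both $g_1$ and $g_2$ are independent of the torus factor there.

Divide $[0,1]$ into four intervals. On the $j$th, interpolate linearly from $g_{j-1}$ to $g_j$, using a nondecreasing parameter which is constant near both ends. Call the result $g(x,t)$.

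- On the first and third intervals, $\partial_tg\ge0$.
- On the second interval $J$, we have $\partial_tg=0$ outside a compact subset of the interior of $\hat A\times J$.
- On the fourth, $d_xg$ vanishes only at $x=0$, where $\partial_tg=0$.

Thus the bad set of $g+t/16$ lies in the interior of the block $\hat A\times J$.

Outside a compact subset of $\mathbb R^m\times(0,1)$ we have $g+t/16=Q+\alpha(t)F+\gamma(t)$. Here $\alpha=0$ on the first two intervals and near $t=1$. Also $\gamma'=\frac1{16}$ near both ends, and $\gamma(1)-\gamma(0)=-\frac1{16}$. Let $L_t$ be the positive diagonal matrix with $(Q+\alpha(t)F)\circ L_t=Q$. Then $G(x,t)=g(L_tx,t)+t/16$ is the required step. $\square$

**Remark 3.7.** For $n\ge4$, every $Q$ has two squares of the same sign. For $n=3$, the saddle $x_1^2-x_2^2$ does not. This is why the construction does not conflict with the obstructions of [EG].

## 4. Tori of fixed points

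We will trade circle factors for dimensions, one at a time. When $r=2$, this induction stops at a plane field in dimension four, for which we need two further lemmas. Call a critical two-torus *standard* if it has a neighborhood $T^2\times D^2$ on which the function is the pullback of a Morse function on $D^2$.

**Lemma 4.1.** *Every form $Q=\sum\pm x_i^2$ on $\mathbb R^3$ has a step whose critical set is a finite union of standard tori.*

*Proof:* Start with the step of Lemma 3.6 for $l=1$. Perturb it inside its block $S^1\times\Delta$ to the pullback of a Morse function on $\Delta$. The critical set now consists of finitely many circles. Each has a neighborhood $D^3_\rho\times S^1$ on which the function is $Q_1(x)+\text{const}$, for some $Q_1=\sum\pm x_i^2$. We remove these circles by local changes.

Suppose first that $Q_1$ is indefinite. Up to an overall sign, $Q_1=|y|^2-z^2$ with $y\in\mathbb R^2$. Choose $\phi\ge0$ on $[0,\infty)$, vanishing on $[1,\infty)$, such that $u+\phi(u)$ has exactly one critical point, a nondegenerate minimum at some $u_0>0$. Choose an even cutoff $\zeta(z)$ of small support, equal to $1$ near $0$ and nonincreasing in $|z|$. For small $\delta>0$, replace $Q_1$ by
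$$|y|^2-z^2+\delta\,\zeta(z)\,\phi(|y|^2/\delta).$$
The $z$-derivative vanishes only at $z=0$. So the critical set consists of the nondegenerate circle $\{|y|^2=\delta u_0,\ z=0\}$ and a nondegenerate maximum at the origin. After multiplying by $S^1$, we have a standard torus and a circle with definite normal Hessian.

It remains to treat circles with $Q_1=\pm|x|^2$. Let $\theta$ be the coordinate on the circle. Add $\delta\zeta(x)\sin\theta$, where $\zeta$ is now a cutoff equal to $1$ on $D^3_{\rho/2}$ and $\delta$ is small. The circle breaks into two critical points. Both lie in $D^3_{\rho/2}\times[\pi/4,7\pi/4]$, which is a tube with $\theta$ in the role of $t$.

Its quadratic form has three squares of the same sign. Lemma 3.5, with the step of Lemma 3.6 for $l=2$, confines the critical points to the interiors of $T^2$-blocks. Perturb the function in each block to the pullback of a Morse function. $\square$

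The next proof uses the quaternionic description of oriented planes in $\mathbb R^4$, as in [HH].

**Lemma 4.2.** *Let $C\subset\mathbb R^4$ be a cell, and let $G$ be a function on $C$ whose critical set is a finite union of standard tori in the interior. Let $\nu$ be an oriented plane field on $C$ which lies in $\ker dG$ near $\partial C$. Then some oriented plane field $\nu'\subset\ker dG$ on $C$ agrees with $\nu$ near $\partial C$.*

*Proof:* Identify $\mathbb R^4$ with the quaternions and use the Euclidean metric. An oriented plane $\Pi$ with oriented orthonormal basis $e_1,e_2$ determines a unit imaginary quaternion $u(\Pi)=e_2\bar e_1\in S^2$, independent of the basis. For each nonzero $v\in\Pi$, the pair $v,\,u(\Pi)v$ is an oriented basis of $\Pi$. Put $u=u(\nu^\perp):C\to S^2$.

Near a critical torus $T$, let $\eta_T$ be the plane field orthogonal to the tori $T^2\times\{\text{pt}\}$, with either orientation. It contains $\nabla G$. Since $TT$ and $\eta_T|_T$ are trivial bundles, the map $u(\eta_T)|_T$ factors through $SO(4)$. As $H^2(SO(4);\mathbb Q)=0$, this map has degree zero and is null-homotopic. So is $u|_T$, because $C$ is contractible.

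Hence there is a map $u':C\to S^2$ equal to $u$ near $\partial C$ and to $u(\eta_T)$ near each $T$. Away from the tori, let $\eta'$ be spanned by $\nabla G$ and $u'\nabla G$. It agrees with $\eta_T$ near $T$, so it extends smoothly across the tori. It agrees with $\nu^\perp$ near $\partial C$. Take $\nu'=(\eta')^\perp$. $\square$

**Theorem 4.3.** *Let $n\ge4$ and $1\le k\le n-2$. Let $W$, $\lambda$, $f_0$ be as in §3, and let $\nu\subset\ker\lambda$ be a distribution of rank $k$. Then there are a function $f$ and a distribution $\nu'\subset\ker df$ such that:*

1. *$f=f_0$ outside a compact set;*
2. *$\nu'$ is homotopic to $\nu$ by a compactly supported homotopy;*
3. *$f$ is Morse–Bott, and its critical set is a finite union of $k$-tori contained in a finite union of disjoint balls.*

*Proof:* Apply Lemmas 3.1 and 3.3 to obtain $f$ and its tubes. All critical points produced below lie in the interiors of the boxes, which gives the last clause of (3). We argue by induction on $k$.

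*Case (1): $(n,k)=(4,2)$.* For each tube, let $G$ be the step given by Lemma 4.1, with profile $\gamma$, and fix $R$ for $G$ as in Lemma 3.5. Apply that lemma with this $R$, with the step $Q+\gamma$, and with $N$ *even*.

The cells of a tube are translates of one another, and so are the restrictions of $df$ to them. Choose $\beta$ in Lemma 3.2 supported in the interiors of the cells and compatible with these translations. Homotope $\nu$ into $\ker\lambda_\beta$, and orient it over each tube.

A cell is contractible, so any two oriented plane fields in $\ker\lambda_\beta$ over it are homotopic within $\ker\lambda_\beta$. After a further homotopy, we may therefore assume that the restrictions of $\nu$ to the cells of a tube are also translates of one another.

In each cell, replace $f$ by the rescaled copy of $G$, which agrees with it near the boundary. Apply Lemma 4.2 in one cell of each tube, and translate the resulting plane field to the other cells. Keeping $\nu$ elsewhere, we obtain $\nu'\subset\ker df$ on all of $W$.

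In the coordinates of a tube, $\nu$ and $\nu'$ are maps to $S^2\times S^2$ which agree outside the cells. Their difference class on the tube is the sum of $N$ equal elements of $\pi_4(S^2\times S^2)$. It vanishes by (F3), since $N$ is even. This proves (2).

*Case (2): $(n,k)\ne(4,2)$.* Apply Lemma 3.5 in each tube, with the step of Lemma 3.6 for $l=1$ and with $R$ large enough to contain its block. Then $B(f)$ lies in the interiors of disjoint blocks $V=S^1\times\Delta$. Choose $\beta$ supported in these interiors and independent of the circle coordinate $\theta$. Homotope $\nu$ into $\ker\lambda_\beta$. Outside the blocks we now have $df\ne0$ and $\nu\subset\ker df$.

On a block $V$, the form $\lambda_\beta$ is the pullback of a nowhere zero form $\mu$ on $\Delta$, and $\mu=df$ near $\partial\Delta$. Choose a subbundle $\nu_0\subset\ker\mu$ of rank $k-1$.

Both $\nu|_V$ and $\mathbb R\partial_\theta\oplus\nu_0$ are rank $k$ subbundles of the trivial rank $n-1$ bundle $\ker\lambda_\beta|_V$. Both are orientable, the first because $V$ lies in a box. Since $V\simeq S^1$, they are homotopic by (F3). After a homotopy of $\nu$ within $\ker\lambda_\beta$, we have $\nu=\mathbb R\partial_\theta\oplus\nu_0$ on every block.

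If $k=1$, perturb $f$ in the interior of $\Delta$ to a Morse function, and pull it back to $V$. This finishes the proof.

If $k\ge2$, then $n\ge5$, so the induction hypothesis applies to $\operatorname{int}\Delta$, $\mu$, $f$ and $\nu_0$. It gives a function with critical $(k-1)$-tori and a distribution $\nu_0'$. Pull the function back to $V$, and take $\nu'=\mathbb R\partial_\theta\oplus\nu_0'$ there. $\square$

**Remark 4.4.** The function $f$ was constructed from $\lambda$ alone. Omitting $\nu$ from the proof therefore gives the following. Every closed connected manifold with $n\ge4$ and $\chi=0$ has, for each $1\le k\le n-2$, a Morse–Bott function whose critical manifolds are all $k$-tori. The case $k=1$ is known from [As1, Mi].

## 5. Realizing the fixed point set

We return to the closed manifold $M$ and the distribution $\eta$.

**Theorem 5.1.** *Let $n\ge4$ and $r\ge2$, and let $Z$ be admissible for $\eta$. Then some distribution homotopic to $\eta$ carries a nondegenerate gradient field whose fixed point set consists of $Z$, with its given splitting, and finitely many $k$-tori lying in a ball disjoint from $Z$.*

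*Proof:* Let $s$ be as in Definition 2.3. Use $ds$ to transfer the metric and the splitting of the normal bundle of $Z$ to $\eta|_Z$. Extend the metric to a fibre metric $h$ on $\eta$. Extend the splitting to an $h$-orthogonal splitting near $Z$, and let $\hat\sigma$ be its involution. Near $Z$, choose a connection $\nabla$ on $\eta$ preserving $h$ and $\hat\sigma$, and put
$$f_0=\tfrac12h(s,\hat\sigma s),\qquad\text{so that}\qquad df_0=h(s,\hat\sigma\nabla s).$$
This function is Morse–Bott along $Z$, with normal Hessian $\langle\sigma\,\cdot\,,\cdot\rangle$. Extend it arbitrarily to $M$.

The map $\hat\sigma\nabla s:TM\to\eta$ is onto near $Z$, and equals $ds\circ\sigma$ along $Z$. By admissibility, $\pi$ is homotopic through epimorphisms to some $\pi_1:TM\to\eta$ which equals $\hat\sigma\nabla s$ near $Z$. Put
$$\nu=\ker\pi_1,\qquad\lambda=h(s,\pi_1\,\cdot\,).$$
Then $\nu$ is homotopic to $\eta^\perp$ and lies in $\ker\lambda$. The form $\lambda$ is nowhere zero on $W=M\setminus Z$, and equals $df_0$ near $Z$.

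Theorem 4.3 gives a Morse–Bott function $\Psi$ on $M$, equal to $f_0$ near $Z$, and a distribution $\nu'\subset\ker d\Psi$ homotopic to $\eta^\perp$. The critical set of $\Psi$ is the union of $Z$ and finitely many $k$-tori. Since $r\ge2$, the manifold $W$ is connected, so the balls containing the tori can be joined into one. By Proposition 2.1, $-\nabla\Psi$ is a nondegenerate section of $(\nu')^\perp$, which is homotopic to $\eta$. $\square$

Together with Proposition 2.4, this proves the first theorem of the introduction.

**Remark 5.2.** The empty set is admissible whenever $\eta$ has a nowhere zero section, yet every function has a minimum. So the extra tori cannot be omitted.

The hypothesis $n\ge4$ is also needed. A closed oriented hyperbolic three-manifold has a trivial plane field, but by [EG] none of its plane fields carries a nondegenerate gradient field.

Finally, $r\ge2$ is needed. For $r=1$, the critical manifolds are hypersurfaces of local extrema, and the regions between them are products. If all these hypersurfaces are two-sided, they and the regions are arranged in a cycle, so they do not separate $M$. This is impossible on $S^5$, for example, although $S^5$ has line fields.

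### 5.1 Corank different from two

The obstruction to admissibility is a generalized degree of a Gauss map, as studied by Kervaire [Ke]. We remove it by a local change.

**Proposition 5.3.** *If $r\ge2$ and $k\neq2$, then $\eta$ has an admissible submanifold.*

*Proof:* Choose a section $s$ transverse to zero, with zero set $Z$. We treat each component $Z_0$ separately.

*Case (1): $k=1$.* Take $E^-$ to be any line subbundle of the normal bundle of the circle $Z_0$. By (F2), we can homotope $\pi|_{Z_0}$ to agree with $ds\circ\sigma$ outside a short arc. On that arc the two differ by an element of $\pi_1(SO(n))=\mathbb Z/2$.

If this element is nonzero, modify $E^-$ along the arc by turning it through a half turn in a fixed normal two-plane. This multiplies the reflection $\sigma$ by a full loop of rotations, which generates $\pi_1(SO(n))$. The difference then vanishes.

*Case (2): $k\ge3$.* We take $E^-=0$, so $\sigma$ is the identity. Choose a chart $U=D^k\times D^1\times D^{r-1}$ at a point of $Z_0$, with coordinates $w\in D^k$ and $v\in D^1\times D^{r-1}$, and a trivialization of $\eta|_U$ in which $s=v$. Epimorphisms over $U$ are then maps to $\mathcal E$, with base point $dv$.

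The manifold $Z_0\setminus\operatorname{int}D^k$ has the homotopy type of a complex of dimension at most $k-1$. By (F2), a homotopy of $\pi$ over $M$ arranges the following:

- $\pi=ds$ over $Z_0\setminus\operatorname{int}D^k$;
- on $D^k$, the map $\pi$ takes values in the standard sphere, has some degree $d$, and equals $dv$ near $\partial D^k$ and on a smaller disc $D'$;
- on $U$, the map $\pi$ is independent of $v$.

Change the function $v_1$ on $D^k\times D^1$, within the interior of $D'\times D^1$, to a Morse function $g$ by creating cancelling pairs of critical points in disjoint small balls. Each pair has indices $(j,j+1)$ with $j=1$ or $2$. Its lower critical value is negative and its upper critical value is positive.

Each pair changes the zero level by a connected sum with $S^j\times S^{k-j}$. Since $k\ge3$, the hypersurface $S=g^{-1}(0)$ is connected. Apply the Poincaré–Hopf theorem to $\{g\le0\}$, noting that $dg=dv_1$ on the part of its boundary outside $S$. It shows that the degree of $dg/|dg|$ on $S$ is, up to a fixed sign, the sum of $(-1)^j$ over the pairs. Both signs are available, so we can make this degree equal to $d$.

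Let $\zeta(v_2,\dots,v_r)$ be a cutoff equal to $1$ near $0$. On $U$, replace $s$ by
$$s'=\big(v_1+\zeta\,(g-v_1),\ v_2,\dots,v_r\big).$$
This section is transverse to zero, and its zero set is obtained from $Z$ by replacing $D^k$ with $S$. Along $S$ we have $ds'=(dg,dv_2,\dots,dv_r)$. After normalizing $dg$, both $ds'$ and $\pi$ map $S$ to the standard sphere with degree $d$, and both equal $dv$ near $\partial S$. By (F1) they are homotopic rel boundary. On the rest of the component they already agree. $\square$

**Corollary 5.4.** *Let $n\ge4$, $r\ge2$ and $k\ne2$. Every distribution of rank $r$ on $M$ is homotopic to one carrying a nondegenerate gradient field. In particular, if $n\ge4$ and $\chi(M)=0$, then some corank one distribution on $M$ carries such a field.*

*Proof:* Combine Proposition 5.3 and Theorem 5.1. A closed connected manifold with $\chi=0$ has a nonsingular vector field, and hence a corank one distribution. $\square$

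### 5.2 Corank two

For $k=2$, the pairs with $j=2$ in the last construction disconnect the zero set. Genus can be added to a surface, but it cannot in general be removed. On a four-manifold we can state exactly what is required.

Let $M$ be an oriented four-manifold and $\eta$ an oriented plane field. Orient the kernel of any epimorphism onto $\eta$, and in particular $\eta^\perp$, using the orientations of $TM$ and $\eta$.

**Theorem 5.5.** *Let $Z\subset M$ be a closed surface whose components $Z_j$ are labelled by integers $i_j\in\{0,1,2\}$. The following are equivalent.*

**(a)** *Some plane field homotopic to $\eta$ carries a nondegenerate gradient field whose fixed point set consists of the $Z_j$, with indices $i_j$, and finitely many tori lying in a ball disjoint from $Z$.*

**(b)** *The surface $Z$ can be oriented so that:*

1. *$\mathrm{PD}\,e(\eta)=\sum_j(-1)^{i_j}[Z_j]$;*
2. *$\chi(Z_j)=\langle e(\eta^\perp),[Z_j]\rangle$ for all $j$;*
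3. *$Z_j\cdot Z_j=0$ whenever $i_j=1$.*

*Proof:* Assume (a). Euler classes are homotopy invariants, so we may suppose that $\eta$ itself carries the field. Orient $Z$ by the equality $TZ=\eta^\perp|_Z$, which gives (2).

The orientation of $Z_j$ as a zero set of $\nabla\Psi$ differs from this one by the sign of the determinant of the normal Hessian, which is $(-1)^{i_j}$. The extra tori are null-homologous, so (1) follows. If $i_j=1$, the normal bundle of $Z_j$ is a sum of two line bundles. Its Euler class is then two-torsion in $H^2(Z_j;\mathbb Z)=\mathbb Z$, which gives (3).

Assume (b). The oriented surface $\bigcup(-1)^{i_j}Z_j$ is the transverse zero set of a section of an oriented plane bundle, whose Euler class is Poincaré dual to it. Oriented plane bundles are classified by their Euler classes. By (1), we may take this to be a section $s$ of $\eta$.

Choose a splitting of the normal bundle with $E^-$ of rank $i_j$ over $Z_j$. For $i_j=1$ this is possible because the normal bundle is trivial, by (3). The oriented kernel of $ds\circ\sigma$ is then $TZ_j$ with its given orientation.

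By (F2), we can homotope $\pi|_{Z_j}$ to agree with $ds\circ\sigma$ outside a disc. On the disc they differ by $d$ times the standard sphere, for some integer $d$. Over the standard sphere the kernels form the bundle $TS^2$. So the Euler numbers of $\ker\pi$ and $\ker(ds\circ\sigma)$ over $Z_j$ differ by $\pm2d$. By (2), $d=0$. Thus $Z$ is admissible, and Theorem 5.1 gives (a). $\square$

A fixed surface therefore has genus $1-\frac12\langle e(\eta^\perp),[Z_j]\rangle$, and a null-homologous one is a torus. If $e(\eta)=0$, we may take $Z$ empty and obtain a flow whose fixed surfaces are all tori.

The genus condition can exclude an entire homotopy class.

**Proposition 5.6.** *Let $n\ge4$ be even, and let $\Sigma$ be a closed oriented surface of genus at least two. On $M=\Sigma\times T^{n-2}$ there is a corank two distribution $\eta$ such that no distribution homotopic to $\eta$ carries a nondegenerate gradient field, for any metric.*

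*Proof:* The three-manifold $\Sigma\times S^1$ is parallelizable, so $TM\cong M\times\mathbb R^n$. Let $u:M\to S^{n-2}$ be the projection to $T^{n-2}$ followed by a map of degree one. Put
$$\eta=u^*TS^{n-2}\subset M\times\mathbb R^{n-1}\subset TM .$$
Then $TM/\eta$ is trivial. Since $n-2$ is even, $e(\eta)$ is Poincaré dual to $\pm2[\Sigma\times\text{pt}]$. Both properties persist under homotopy.

Suppose that a homotopic distribution carries a nondegenerate gradient field. By Proposition 2.1, each fixed surface has trivial tangent bundle, and so is a torus. These tori, suitably oriented, represent the dual of $e(\eta)$. But every map from a torus to $\Sigma$ has degree zero. Projecting to $\Sigma$ gives a contradiction. $\square$

Transverse sections are open and dense. So for every distribution in this homotopy class, an open dense set of tangent vector fields contains no gradient. This is a higher dimensional counterpart of the genericity result of [EG] for hyperbolic three-manifolds.

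## 6. Two questions

Proposition 5.6 excludes one homotopy class, but other distributions on the same manifold do carry nondegenerate gradient fields. Is there a closed four-manifold which has plane fields, none of which carries such a field? For oriented plane fields on oriented manifolds, Theorem 5.5 turns this into a question about the genera of embedded surfaces in prescribed homology classes.

Our construction changes the distribution by a homotopy, and gives no control of its local geometry or of the number of added tori. Which contact structures in dimensions five and higher carry a nondegenerate gradient field for some metric?
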